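\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\title{The central series of nilpotent symplectic alternating algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine, over an arbitrary field, all chains of subspaces that occur as
the lower central series of a nilpotent symplectic alternating algebra. From
this we find all possible triples of dimension, rank and class, and we prove
Sorkatti's conjecture on the minimal class. We also show that recognising the
possible sequences of dimensions of the central factors is NP-complete.\\\\
{\small Keywords: Non-associative algebras, Symplectic, Nilpotent, Central
series, Minimal class.}
\end{abstract}

\section{Introduction}

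Symplectic alternating algebras first appeared in work on powerful $2$-Engel
groups~\cite{MT,T1}. Their basic theory is due to Traustason~\cite{T2}, and the
study of the nilpotent ones was taken up by Sorkatti and Traustason
in~\cite{ST1}.

{\bf Definition}. A {\it symplectic alternating algebra} over a field $F$ is a
finite-dimensional vector space $L$, with a non-degenerate alternating form
$(\ ,\ )$ and a bilinear product, for which the ternary form
$$T(u,v,w)=(uv,w)$$
is alternating.

Each alternating ternary form on a symplectic space comes from exactly one such
product. The lower and upper central series are given by $L^{1}=L$,
$L^{k+1}=L^{k}L$ and $Z_{0}(L)=0$,
$Z_{k+1}(L)=\{x:xL\subseteq Z_{k}(L)\}$. They are related by the
duality~\cite{T2}
\begin{equation}\label{dual}
Z_{k}(L)=(L^{k+1})^{\perp}.
\end{equation}
The algebra is nilpotent of {\it class} $c$ if $L^{c}\neq 0=L^{c+1}$. Its
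{\it type} is then the sequence $(t_{1},\ldots,t_{c})$ where
$t_{k}=\dim L^{k}/L^{k+1}$, and its {\it rank} is $r=t_{1}=\dim Z(L)$.

The structure theorem of Sorkatti and Traustason~\cite[Theorem 2.10]{ST1} shows
that a nilpotent algebra of dimension $2n\geq 6$ has class at most $2n-3$. When
the centre is isotropic and $r<n$, their argument gives the bound $2n-2r+1$.
They determine the central series of the algebras of maximal
class~\cite[Theorem 3.1]{ST1}, and find some restrictions that hold in general:
$\dim L^{k}\neq 1$ for all $k$, and $\dim L^{k}\neq 2$ for $k=2,3,4$. In
dimension at most $10$ the central series can be read from their
classification~\cite{ST1,ST2,ST3}.

Less is known about how small the class can be. Sorkatti~\cite{S} constructed
algebras of rank $2$ and small class in each dimension $2n\geq 8$, and
conjectured that their class is the least possible. Sorkatti, U\u{g}urlu and
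Varahagiri~\cite{SUV}, who also give an account of~\cite{S}, confirmed this for
$2n\leq 16$.

In this paper we determine the possible central series for every dimension,
rank and class. In Section~2 we attach a symmetric integer matrix to any chain
of subspaces of a symplectic space. Our main result, Theorem~\ref{main}, says
that a chain of length $c\geq 3$ is a lower central series if and only if its
matrix satisfies four explicit conditions. These do not depend on the field,
whereas the classification up to isomorphism does so already in dimension $8$.

In Section~3 we deduce that an algebra of dimension $2n$, rank $r\geq 2$ and
class $c\geq 5$ exists if and only if
$$r+2\lfloor c/2\rfloor+2\ \leq\ 2n\ \leq\
  w_{\lfloor c/2\rfloor}+w_{\lceil c/2\rceil},$$
where $w_{0}=0$ and $w_{k+1}=r+\binom{w_{k}}{2}$. We also settle the smaller
classes and the case of an isotropic centre. For $r=2$ the left inequality is
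the bound $c\leq 2n-3$ and the right one is Sorkatti's conjecture. One might
hope to replace the conditions on the matrix by a simple test on the type. In
Section~4 we see that there is no such test running in polynomial time, unless
$\mathrm{P}=\mathrm{NP}$. Section~5 illustrates the theory in dimension at most
$10$.

Throughout, $F$ is an arbitrary field and `algebra' means symplectic
alternating algebra over $F$. For a finite sequence $u=(u_{1},u_{2},\ldots)$ of
non-negative integers we write $|u|$ for its sum and put
$$\Phi_{k}(u)=\binom{u_{1}+\cdots+u_{k}}{2}-\binom{u_{1}+\cdots+u_{k-1}}{2}
 =u_{k}(u_{1}+\cdots+u_{k-1})+\binom{u_{k}}{2}.$$
Notice that $\Phi_{k}$ is non-decreasing in each $u_{i}$.

\section{General structure of the central series}

Let $V$ be a symplectic space. By a {\it flag} of length $c$ we mean a chain of
subspaces
$$V=V_{1}>V_{2}>\cdots>V_{c}>V_{c+1}=0.$$
Guided by (\ref{dual}), we put $Z_{k}=V_{k+1}^{\perp}$, so that
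$0=Z_{0}<Z_{1}<\cdots<Z_{c}=V$. As for any two chains of subspaces, there is a
basis $B$ of $V$ such that every $V_{k}$ and every $Z_{k}$ is spanned by a
subset of $B$. We fix such a basis.

{\bf Definition}. The {\it depth} $d(e)$ of $e\in B$ is the largest $a$ with
$e\in V_{a}$, and its {\it height} $h(e)$ is the smallest $b$ with
$e\in Z_{b}$. The {\it matrix of the flag} is the $c\times c$ matrix
$M=(m_{ab})$, where $m_{ab}$ is the number of basis vectors of depth $a$ and
height $b$. The matrix of a nilpotent algebra is the matrix of its lower
central series.

\begin{lemm}\label{matrix}
The matrix $M$ does not depend on $B$. It is symmetric, its diagonal entries
are even, and its $a$-th row has sum $\dim V_{a}/V_{a+1}$. Conversely, every
symmetric matrix of non-negative integers with even diagonal and no zero row is
the matrix of a flag.
\end{lemm}
{\bf Proof}. Let $\rho_{ab}$ be the rank of the pairing
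$V_{a}\times V_{b}\rightarrow F$. As $V_{b}^{\perp}=Z_{b-1}$, this is the number
of $e\in B$ with $d(e)\geq a$ and $h(e)\geq b$. Hence
$$m_{ab}=\rho_{ab}-\rho_{a+1,b}-\rho_{a,b+1}+\rho_{a+1,b+1}.$$
Since $\rho_{ab}=\rho_{ba}$ and $\rho_{aa}$ is even, the first assertions
follow. For the converse take a symplectic basis
$x_{1},y_{1},\ldots,x_{n},y_{n}$, where $2n=\sum m_{ab}$. Give the labels
$(a,b)$ to $m_{ab}$ of the pairs $(x_{i},y_{i})$ for each $a<b$, and the labels
$(a,a)$ to $m_{aa}/2$ of them. Let $V_{k}$ be spanned by the vectors with label
at least $k$. The depth of a basis vector is then its own label, and its height
is the label of its partner. $\Box$

For $1\leq k<c$ let $E_{k}$ be the span of the basis vectors of height $k+1$.

\begin{lemm}\label{crit}
Let $T$ be an alternating ternary form on $V$. The flag is the lower central
series of the corresponding algebra if and only if the following conditions
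hold, the second for all $1\leq k<c$.
\begin{itemize}
\item[{\rm (S)}] If $e,f,g\in B$ and $T(e,f,g)\neq 0$, then the height of each
of these vectors exceeds the depths of the other two.
\item[{\rm (N$_{k}$)}] If $v\in E_{k}$ and $T(v,f,g)=0$ for all $f,g\in B$ with
$d(f)=k$, then $v=0$.
\end{itemize}
\end{lemm}
{\bf Proof}. Let $A_{k}=(V_{k}V)^{\perp}=\{v:T(v,V_{k},V)=0\}$. The flag is the
lower central series if and only if $A_{k}=Z_{k}$ for $1\leq k\leq c$.
Condition (S) says that $Z_{k}\leq A_{k}$ for all $k$. Assume this. Then
$T(E_{k},V_{k+1},V)=0$, so (N$_{k}$) says that $E_{k}\cap A_{k}=0$, or
equivalently that $Z_{k+1}\cap A_{k}=Z_{k}$. As $A_{k}\leq A_{k+1}$ and
$A_{c}=Z_{c}=V$, downward induction on $k$ finishes the proof. $\Box$

Put
$$R_{a}(j)=\sum_{b\geq j}m_{ab},\qquad R(j)=(R_{1}(j),\ldots,R_{c}(j)),\qquad
  \eta_{k}=\sum_{a\leq k}m_{a,k+1}.$$
{\bf Definition}. Let $c\geq 3$. A symmetric $c\times c$ matrix of non-negative
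integers with even diagonal is {\it admissible} if it has the following
properties.
\begin{itemize}
\item[(A1)] $m_{ab}=0$ when $a+b>c+1$, and $m_{ab}>0$ when $a+b=c+1$.
\item[(A2)] $R_{k+1}(j)\leq\Phi_{k}(R(j+1))$ for $1\leq k<j\leq c$.
\item[(A3)] If $m_{1c}$ is odd then $m_{2,c-1}\geq 2$. If $c=2k$ then
$m_{k,k+1}\geq 2$.
\item[(A4)] Let $1\leq k<c/2$. If (A2) is an equality for this $k$ and $j=k+1$,
if $\eta_{k}$ is odd, and if one of $\eta_{k}$, $R_{k}(k+2)$ equals $1$, then
$$\sum_{1\leq a<b\leq k+1}m_{a,k+1}\,m_{kb}\ >\ m_{k,k+1}.$$
\end{itemize}
Taking $k=1$ and $j=c-1$ in (A2), we see that an admissible matrix satisfies
\begin{equation}\label{corner}
1\leq m_{2,c-1}\leq\binom{m_{1c}}{2},\qquad\mbox{and so}\quad m_{1c}\geq 2.
\end{equation}

Let us describe these numbers in terms of the basis. Let $P_{k}(j)$ be the set
of $2$-element subsets $\{f,g\}$ of $B$ with
$$\max(d(f),d(g))=k,\qquad h(f)>j,\qquad h(g)>j.$$
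Then $|P_{k}(j)|=\Phi_{k}(R(j+1))$. By the symmetry of $M$, the number of basis
vectors of height $k+1$ and depth at least $j$ is $R_{k+1}(j)$. Call $e\in B$
{\it low} if $h(e)\leq d(e)$, and {\it high} otherwise. Then
$E_{k}=X_{k}\oplus Y_{k}$, where $X_{k}$ is spanned by low vectors and $Y_{k}$
by high ones, and
$$\dim X_{k}=R_{k+1}(k+1),\qquad \dim Y_{k}=\eta_{k}.$$
Finally, a {\it $k$-link} is a pair $(e,f)$ of distinct basis vectors with
$$h(e)=k+1,\qquad d(f)=k,\qquad d(e)<h(f)\leq k+1.$$
The sum in (A4) counts these pairs together with the $m_{k,k+1}$ pairs that
satisfy the same conditions but have $e=f$. The conclusion of (A4) thus says
that a $k$-link exists.

Condition (A2) refines Sorkatti's inequality $t_{k+1}\leq\Phi_{k}(t)$ for the
type (see~\cite[Section 2]{SUV}). The arguments for (A3) and (A4) below extend
ones used in dimension $10$ in~\cite[Section 4]{ST2}.

\begin{prop}\label{nec}
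The matrix of a nilpotent algebra $L$ of class $c\geq 3$ is admissible.
\end{prop}
{\bf Proof}. (A1). As $(ux,v)=(u,vx)$, we have $(L^{a},L^{b})=0$ if and only if
$(L^{a+b-1},L)=0$. Hence $\rho_{ab}=0$ if and only if $a+b>c+1$, which gives
(A1).

(A2). Suppose $h(e)=k+1$, $d(e)\geq j$ and $d(f)=k$. By (S), $T(e,f,g)=0$ unless
$\{f,g\}\in P_{k}(j)$. By (N$_{k}$), a vector $v$ in the span of these $e$ is
therefore determined by the values of $T(v,\cdot,\cdot)$ on the pairs in
$P_{k}(j)$. Comparing dimensions gives (A2).

(A3). Suppose $h(e)=c$, $d(f)=c-1$ and $T(e,f,g)\neq 0$. By (S) and (A1) we have
$h(f)=2$ and $h(g)=c$. If $m_{2,c-1}=1$ there is only one such $f$, and
(N$_{c-1}$) says that the alternating form $T(\cdot,f,\cdot)$ is non-degenerate
on $E_{c-1}$. Then $m_{1c}=\dim E_{c-1}$ is even. Next let $c=2k$ and take $e$
of depth $k$ and height $k+1$. By (N$_{k}$) we have $T(e,f,g)\neq 0$ for some
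$f,g$ with $d(f)=k$. Here $f\neq e$, and $h(f)=k+1$ by (S) and (A1). So
$m_{k,k+1}\geq 2$.

(A4). Assume the hypotheses of (A4) and suppose there is no $k$-link. Let
$P=P_{k}(k+1)$. Consider $e,f,g\in B$ with $h(e)=k+1$, $d(f)=k$ and
$T(e,f,g)\neq 0$. As $(e,f)$ is not a $k$-link, (S) gives $h(f)\geq k+2$. It
also gives $d(g)\leq k<h(g)$ and $d(e)<h(g)$. Hence either $\{f,g\}\in P$ or
$e,g\in Y_{k}$.

There is a non-zero $u\in Y_{k}$ such that $T(u,f,Y_{k})=0$ for every $f$ of
depth $k$ and height at least $k+2$. This is clear if $\eta_{k}=1$. Otherwise
there is only one such $f$, and an alternating form in odd dimension has a
non-zero radical. Evaluation on $P$ is injective on $X_{k}$, and
$\dim X_{k}=|P|$. So there is $x\in X_{k}$ such that $T(x,\cdot,\cdot)$ and
$T(u,\cdot,\cdot)$ agree on $P$. But then $u-x$ violates (N$_{k}$). $\Box$

{\bf Presentations with a given central series}. We now fix a flag with
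admissible matrix, and a basis vector $z$ of depth $1$ and height $c$. Write
$e^{*}$, $e\in B$, for the dual basis. By a {\it form on} a subset $A$ of $B$ we
mean a linear combination of the $f^{*}\wedge g^{*}$ with $f,g\in A$, and its
radical is taken in the span of $A$. If $|A|$ is even there is a non-degenerate
form on $A$. If $|A|$ is odd and $e\in A$, there is one with radical $Fe$.

For a low vector $x$ let
$$B(x)=\{g\in B:\ d(g)<h(x),\ h(g)>d(x)\}.$$
For $f,g\in B(x)$ we have $d(f)<h(x)\leq d(x)<h(g)$. In particular all members
of $B(x)$ are high. We look for $T$ in the shape
\begin{equation}\label{shape}
T=\sum_{x\ \mathrm{low}}x^{*}\wedge\omega_{x}+\sum_{1\leq k\leq c/2}T_{k}.
\end{equation}
Here $\omega_{x}$ is a form on $B(x)$, and $T_{k}$ is a linear combination of
terms $e^{*}\wedge f^{*}\wedge g^{*}$ in which the greatest depth is $k$ and the
least height is $k+1$. Any such $T$ satisfies (S). Only high vectors occur in
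the $T_{k}$, so $T(x,\cdot,\cdot)=\omega_{x}$ for each low $x$.

Let $\Lambda_{l}(j)$ be the span of the $f^{*}\wedge g^{*}$ with
$\{f,g\}\in P_{l}(j)$. Notice that $\Lambda_{l}(j+1)\leq\Lambda_{l}(j)$. If $x$
is low, of height $l+1\geq 2$ and depth $j$, the {\it leading part}
$\bar{\omega}_{x}\in\Lambda_{l}(j)$ is the sum of those terms of $\omega_{x}$
that involve a vector of depth $l$. For each $k<c/2$ for which a $k$-link
exists, we fix one and call it $(e_{k},f_{k})$.

\begin{lemm}\label{low}
The forms $\omega_{x}$ can be chosen so that the following hold.
\begin{itemize}
\item[{\rm (i)}] For each $l\geq 1$, the leading parts of the low vectors of
height $l+1$ are linearly independent.
\item[{\rm (ii)}] {\rm (N$_{k}$)} holds for $c/2<k<c$, however the second sum in
{\rm (\ref{shape})} is chosen.
\item[{\rm (iii)}] If $f_{k}$ is low then $\omega_{f_{k}}(e_{k},z)=1$.
\end{itemize}
\end{lemm}
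{\bf Proof}. We first choose $\omega_{x}$ for certain {\it marked} vectors $x$.
We do this so that the leading parts of the marked vectors of any given depth
$j$ and height $l+1$ are linearly independent modulo $\Lambda_{l}(j+1)$.

For $c/2<k\leq c-2$, mark one vector $x$ of depth $k$ and height $c+1-k$. It is
low. Let $A$ be the set of basis vectors of height $k+1$, with $z$ added if
their number is odd. By (A1), $A\subseteq B(x)$. Let $\omega_{x}$ be a
non-degenerate form on $A$. This gives (N$_{k}$). By (A1) again, $A$ contains a
vector of depth $c-k$ and height $k+1$. This vector occurs in $\omega_{x}$, and
so $\bar{\omega}_{x}\notin\Lambda_{c-k}(k+1)$.

If $x$ has depth $c-1$ and height $2$, then $x$ is low, $B(x)$ consists of the
$m_{1c}\geq 2$ vectors of height $c$, and $\bar{\omega}_{x}=\omega_{x}$. Also
$\Lambda_{1}(c)=0$. If $m_{1c}$ is even, mark one such $x$ and give it a
non-degenerate form. If $m_{1c}$ is odd, (A3) allows us to mark two. We give
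them forms with distinct one-dimensional radicals, and these forms are linearly
independent. In both cases (N$_{c-1}$) holds, so we have (ii).

Now let $k<c/2$ and suppose $f_{k}$ is low, of height $l+1$. Then $e_{k}$ and
$z$ are distinct members of $B(f_{k})$. If $d(e_{k})=l$, mark $f_{k}$ and put
$\omega_{f_{k}}=e_{k}^{*}\wedge z^{*}$, which lies in $\Lambda_{l}(k)$ but not in
$\Lambda_{l}(k+1)$. Different steps above have marked vectors of different
depths, so the marked vectors have the required property.

Next fix $l\geq 1$ and run through the low vectors of height $l+1$ in order of
decreasing depth, taking the marked ones first within each depth. When we reach
depth $j$, the leading parts already listed lie in $\Lambda_{l}(j+1)$, so the
marked vectors of depth $j$ preserve linear independence. An unmarked $x$ of
depth $j$ has fewer than $R_{l+1}(j)$ predecessors, and
$R_{l+1}(j)\leq\dim\Lambda_{l}(j)$ by (A2). We can thus choose
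$\omega_{x}\in\Lambda_{l}(j)$ outside the span of their leading parts. For
vectors of height $1$ we put $\omega_{x}=0$. This gives (i).

Finally, if $f_{k}$ is low of height $l+1$ and $d(e_{k})<l$, then $f_{k}$ is
unmarked and we add $e_{k}^{*}\wedge z^{*}$ to $\omega_{f_{k}}$. This leaves the
leading part unchanged and gives (iii). $\Box$

\begin{theo}\label{main}
Let $V$ be a symplectic space over any field. A flag of length $c\geq 3$ in $V$
is the lower central series of a symplectic alternating algebra on $V$ if and
only if its matrix is admissible. In particular, the types of the nilpotent
algebras of class $c$ are exactly the sequences of row sums of the admissible
$c\times c$ matrices.
\end{theo}
{\bf Proof}. By Lemmas~\ref{matrix}, \ref{crit}, \ref{low} and
Proposition~\ref{nec}, it only remains to choose $T_{k}$, for $k\leq c/2$, so
that (N$_{k}$) holds. If $h(e)=k+1$ and $d(f)=k$, then $T_{l}(e,f,g)=0$ for all
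$l\neq k$. We can therefore treat each $k$ separately, and
$T(e,f,g)=T_{k}(e,f,g)$ for such $e,f$ whenever $e,f,g$ are all high.

Let $P=P_{k}(k+1)$ and extend $x\mapsto\bar{\omega}_{x}$ linearly to $X_{k}$.
This is an injective map into $\Lambda_{k}(k+1)$ by Lemma~\ref{low}(i). For
$x\in X_{k}$ and $d(f)=k$ we have $T(x,f,g)=\bar{\omega}_{x}(f,g)$, which is zero
unless $\{f,g\}\in P$. In each case below we define $T_{k}$ and consider
$v=x+u$, with $x\in X_{k}$ and $u\in Y_{k}$, such that
$$T(v,f,g)=0\quad\mbox{for all $f,g\in B$ with $d(f)=k$.}$$
It suffices to show that $u=0$, since then $\bar{\omega}_{x}=0$ and $x=0$. Put
$A=B\cap Y_{k}$.

Suppose first that $k<c/2$. By (A1) there is $g_{1}\in B$ of depth $k$ and
height at least $k+2$.

\underline{Case 1: $\eta_{k}$ is even}. Let $T_{k}=g_{1}^{*}\wedge\beta$, where
$\beta$ is a non-degenerate form on $A$. For $g\in A$ we have
\begin{equation}\label{rad}
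0=T(v,g_{1},g)=-\beta(u,g),
\end{equation}
and so $u=0$.

\underline{Case 2: $\eta_{k}\geq 3$ is odd and $R_{k}(k+2)\geq 2$}. Take a second
vector $g_{2}$ of depth $k$ and height at least $k+2$. Let
$T_{k}=g_{1}^{*}\wedge\beta_{1}+g_{2}^{*}\wedge\beta_{2}$, where
$\beta_{1},\beta_{2}$ are forms on $A$ with distinct one-dimensional radicals.
As in (\ref{rad}), $u$ lies in both radicals and so is zero.

\underline{Case 3: $\eta_{k}$ is odd and $\dim X_{k}<|P|$}. Choose
$\lambda\in\Lambda_{k}(k+1)$ outside the image of $X_{k}$. Choose $e\in A$ and a
form $\beta$ on $A$ with radical $Fe$, and let
$T_{k}=g_{1}^{*}\wedge\beta+e^{*}\wedge\lambda$. Equation (\ref{rad}) still
holds, so $u=te$ with $t\in F$. Evaluating $T(v,\cdot,\cdot)$ on $P$ gives
$\bar{\omega}_{x}+t\lambda=0$. Hence $t=0$.

\underline{Case 4: none of the above}. The hypotheses of (A4) now hold, so we
have a $k$-link $(e_{k},f_{k})$. Notice that $e_{k}\in A$, and that
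$T(x,f_{k},\cdot)=0$ as $h(f_{k})\leq k+1$. Let $\beta$ be a form on $A$ with
radical $Fe_{k}$.

If $f_{k}$ is low, let $T_{k}=g_{1}^{*}\wedge\beta$. Then $u=te_{k}$ by
(\ref{rad}), and Lemma~\ref{low}(iii) gives $0=T(v,f_{k},z)=-t$.

If $f_{k}$ is high then $f_{k}\in A$. By (\ref{corner}) there is a basis vector
$z'\neq g_{1}$ of depth $1$ and height $c$. Let
$$T_{k}=g_{1}^{*}\wedge\beta+e_{k}^{*}\wedge f_{k}^{*}\wedge (z')^{*}.$$
The second term does not involve $g_{1}$, so (\ref{rad}) again gives $u=te_{k}$.
Then $0=T(v,f_{k},z')=t$.

We are left with $k=c/2$. Here $X_{k}=0$ by (A1), and by (A3) there are two
vectors $g_{1},g_{2}\in A$ of depth $k$. As $c>k+1$ we have $z\notin A$. Let
$A'$ be $A\setminus\{g_{1}\}$, with $z$ added if this is needed to make $|A'|$
even. Let $T_{k}=g_{1}^{*}\wedge\beta$, where $\beta$ is a non-degenerate form on
$A'$. Write $u=tg_{1}+u'$ with $u'$ in the span of $A'$. For $g\in A'$ we have
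$0=T(u,g_{1},g)=-\beta(u',g)$, so $u'=0$. Then
$0=T(u,g_{2},g)=t\beta(g_{2},g)$ for all $g\in A'$, so $t=0$. $\Box$

{\bf Remark}. The flag of length $1$ belongs to the abelian algebra. A flag of
length $2$ is a lower central series if and only if $m_{22}=0$ and
$m_{12}\notin\{1,2,4\}$. Indeed $m_{22}=0$ by the proof of (A1), and then
Lemma~\ref{crit} asks for an alternating ternary form with zero radical on
$V/Z_{1}$, a space of dimension $m_{12}$. There is none in dimension $1$, $2$ or
$4$, since in dimension at most $4$ every such form is zero or decomposable. In
odd dimension at least $3$ we can take $g^{*}\wedge\beta$, with $\beta$
non-degenerate on the basis vectors other than $g$. In even dimension at least
$6$ we can take the direct sum of two of these.

\section{The dimension, rank and class of a nilpotent algebra}

We start with the algebras whose upper and lower central series coincide.
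By~\cite[Section 3]{ST1} these include the algebras of maximal class.

\begin{prop}\label{pal}
The two central series of a nilpotent algebra of type $t=(t_{1},\ldots,t_{c})$
coincide if and only if $t_{k}=t_{c+1-k}$ for all $k$. A sequence of $c\geq 3$
positive integers with this symmetry is a type if and only if
\begin{itemize}
\item[{\rm (i)}] $t_{k+1}\leq\Phi_{k}(t)$ for $1\leq k<c/2$;
\item[{\rm (ii)}] $t_{\lceil c/2\rceil}$ is at least $2$, and is even when $c$
is odd;
\item[{\rm (iii)}] $t_{1}$ is even or $t_{2}\geq 2$.
\end{itemize}
\end{prop}
{\bf Proof}. We always have $L^{k+1}\leq Z_{c-k}(L)$. By (\ref{dual}) these
spaces have dimensions $t_{k+1}+\cdots+t_{c}$ and $t_{1}+\cdots+t_{c-k}$, which
gives the first statement. When the series coincide, the matrix has
$m_{k,c+1-k}=t_{k}$ and all other entries zero. For this matrix $R_{a}(j)$ is
$t_{a}$ if $a+j\leq c+1$ and is zero otherwise. Hence (A2) is (i). Conditions
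(ii) and (iii) say that the diagonal is even and that (A3) holds. Finally (A1)
is clear, and (A4) is vacuous as $\eta_{k}=0$ for $k<c/2$. $\Box$

Given $r\geq 2$, put
$$w_{0}=0,\qquad w_{k+1}=r+\binom{w_{k}}{2},\qquad
  W(r,c)=w_{\lfloor c/2\rfloor}+w_{\lceil c/2\rceil}.$$
For $r=2$ this is the sequence $0,2,3,5,12,68,\ldots$ of~\cite{S,SUV}.

\begin{theo}\label{triples}
Let $r\geq 2$ and $c\geq 3$. Put $\varepsilon=3$ if $c\leq 4$ and
$\varepsilon=2$ if $c\geq 5$. Over any field, a nilpotent algebra of dimension
$2n$, rank $r$ and class $c$ exists if and only if
\begin{equation}\label{all}
r+2\lfloor c/2\rfloor+\varepsilon\ \leq\ 2n\ \leq\ W(r,c).
\end{equation}
One with isotropic centre exists if and only if
\begin{equation}\label{iso}
2r+2\lfloor c/2\rfloor\ \leq\ 2n\ \leq\ W(r,c).
\end{equation}
\end{theo}
{\bf Proof}. Let $L$ be such an algebra and let
$z_{k}=\dim L/L^{k+1}=\dim Z_{k}(L)$. The product induces a surjection
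$\wedge^{2}(L/L^{k+1})\rightarrow L^{2}/L^{k+2}$. Hence
$z_{k+1}\leq r+\binom{z_{k}}{2}$ and so $z_{k}\leq w_{k}$. From
$L^{k+1}\leq Z_{c-k}(L)$ we get $2n\leq z_{k}+z_{c-k}$, and thus
$2n\leq W(r,c)$. This part of the proof is valid for every $c\geq 1$.

The $c-2$ entries $m_{a,c+1-a}$ with $1<a<c$ are positive, and the middle one or
two of them are at least $2$. Therefore
\begin{equation}\label{count}
2n=2r-m_{11}+\sum_{a,b\geq 2}m_{ab}\ \geq\ 2r-m_{11}+2\lfloor c/2\rfloor.
\end{equation}
The centre is isotropic if and only if $Z(L)\leq L^{2}$, that is $m_{11}=0$.
This gives (\ref{iso}). In general $r-m_{11}\geq m_{1c}$. We have
$m_{1c}\geq\varepsilon$ by (\ref{corner}), because $m_{2,c-1}\geq 2$ when
$c\leq 4$. This gives (\ref{all}).

We turn to existence, beginning with (\ref{iso}). As $W(2,3)=5$ and $W(2,4)=6$,
these inequalities force $r\geq\varepsilon$. Let $l=\lceil c/2\rceil$. For any
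$r\geq\varepsilon$, the symmetric sequence of length $c$ with
$$(t_{1},\ldots,t_{l})=(r,1,\ldots,1,2)$$
satisfies (i) and (ii) of Proposition~\ref{pal}, and its sum is
$2r+2\lfloor c/2\rfloor$. Keeping the symmetry, raise $t_{2}$ in steps of $1$ as
far as (i) allows, then $t_{3}$, and so on up to $t_{l}$. When $c$ is odd, raise
$t_{l}$ in steps of $2$ instead. As the $\Phi_{k}$ are non-decreasing, (i) and
(ii) hold throughout, and each step adds $2$ to the sum. At the end
$t_{1}+\cdots+t_{k}=w_{k}$ for $k\leq l$, except that for odd $c$ the last of
these sums may be $w_{l}-1$. The final sum is thus the largest even number not
exceeding $W(r,c)$.

Condition (iii) fails only for the initial sequence, and only when $r$ is odd
and $c\geq 5$. In that case take the matrix of the initial sequence for $r-1$,
and add $1$ to $m_{1,c-1}$ and to $m_{c-1,1}$. The left sides in (A2) do not
change and the right sides do not decrease. Conditions (A1) and (A3) are
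unaffected, and still $\eta_{k}=0$ for $k<c/2$. The new matrix is therefore
admissible, and it gives rank $r$ and dimension $2r+2\lfloor c/2\rfloor$. All
the matrices used have $m_{11}=0$. So every value in (\ref{iso}) is attained
with isotropic centre.

Finally suppose that (\ref{all}) holds and that $s=r+\lfloor c/2\rfloor-n$ is
positive. Then $r_{0}=r-2s\geq\varepsilon$. We have just found an algebra of
rank $r_{0}$, class $c$ and dimension $2r_{0}+2\lfloor c/2\rfloor=2n-2s$. Its
direct sum with the abelian algebra of dimension $2s$ is as required. $\Box$

The value of $f(n)$ in the next result is the one conjectured by Sorkatti. The
existence of algebras of this class is due to her~\cite{S}. She obtains them by
assigning distinct pairs of basis vectors to basis vectors, level by level, and
this idea also underlies Lemma~\ref{low}(i).

\begin{coro}
Let $r=2$, $n\geq 4$ and $w_{m}<n\leq w_{m+1}$. Put $f(n)=2m+1$ if
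$2n\leq w_{m}+w_{m+1}$, and $f(n)=2m+2$ otherwise. The classes of the nilpotent
algebras of rank $2$ and dimension $2n$ are exactly the integers $c$ with
$f(n)\leq c\leq 2n-3$.
\end{coro}
{\bf Proof}. The number $W(2,c)$ increases with $c$, and $f(n)\geq 5$ is the
least $c$ with $2n\leq W(2,c)$. For $c\geq 5$ the left inequality in (\ref{all})
says that $c\leq 2n-3$. $\Box$

{\bf Remark}. The left inequality in (\ref{iso}) is the bound $c\leq 2n-2r+1$
from the remark after Theorem 2.10 of~\cite{ST1}. We now see that it is attained
whenever $3\leq r<n$. The assumption that the centre is isotropic, which is
implicit in that remark, cannot be dropped. For $c\geq 5$ the sharp bound
without it is, by (\ref{all}), $c\leq 2n-r-1$ for even $r$ and $c\leq 2n-r-2$
for odd $r$.

\section{The types of nilpotent algebras}

Proposition~\ref{pal} describes the symmetric types by a short list of
conditions. We now show that, unless $\mathrm{P}=\mathrm{NP}$, nothing of this
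kind is possible for arbitrary types. We first spell out Theorem~\ref{main} for
a special family of sequences. Inequalities between vectors are meant
coordinatewise.

\begin{lemm}\label{chain}
Let $u=(u_{1},\ldots,u_{K})$ be a sequence of positive integers with
$\Phi_{K}(u)\geq 2$. Let $0<\ell_{1}<\cdots<\ell_{K}=|u|$ be integers with
$\ell_{1}$ even. Then
$$(u_{1},\ldots,u_{K},\,2,\,\ell_{K}-\ell_{K-1},\ldots,\ell_{2}-\ell_{1},\,
   \ell_{1})$$
is a type if and only if there are vectors $0\leq v^{1}\leq\cdots\leq v^{K}=u$ in
$\mathbb{Z}^{K}$ such that $|v^{s}|=\ell_{s}$, the non-zero coordinates of
$v^{s}$ are exactly the first $s$, and
\begin{equation}\label{step}
v^{s+1}_{k+1}\leq\Phi_{k}(v^{s})\qquad(1\leq k,s<K).
\end{equation}
\end{lemm}
{\bf Proof}. Here $c=2K+1$. Let $M$ be an admissible matrix with these row sums.
By (A1) its last $K$ columns vanish outside the first $K$ rows. These columns
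have total $\ell_{K}=|u|$, so they contain all the non-zero entries of those
rows. By (A1) and (A2), the vectors given by $v^{s}_{k}=R_{k}(c+1-s)$ are as
required.

Conversely, given the vectors, put $v^{0}=0$ and
$$m_{k,c+1-s}=m_{c+1-s,k}=v^{s}_{k}-v^{s-1}_{k}\quad(1\leq k,s\leq K),
  \qquad m_{K+1,K+1}=2,$$
with all other entries zero. The row sums are correct and (A1) holds. So does
(A3), as $m_{1c}=\ell_{1}$, and (A4) is vacuous. For $k<K$, condition (A2) is
trivial if $j=c$ and is (\ref{step}) if $K+2\leq j<c$. For smaller $j$ it follows
from the case $j=K+2$, since the left side remains $u_{k+1}$. For $k\geq K$ the
only instance with non-zero left side is $2\leq\Phi_{K}(u)$. $\Box$

\begin{theo}
The problem of deciding whether a finite sequence of positive integers, written
in binary, is the type of a nilpotent algebra over $F$ is NP-complete.
\end{theo}
{\bf Proof}. By Theorem~\ref{main} and the remark after it, the matrix is a
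certificate that can be checked in polynomial time. For hardness we use the
subset sum problem, which is NP-complete~\cite[Problem SP13]{GJ}: given positive
integers $\xi_{1},\ldots,\xi_{q},\tau$ in binary, decide whether some subfamily
of the $\xi_{i}$ has sum $\tau$. Put $p=2q$ and $\xi_{q+1}=\cdots=\xi_{p}=0$. The
question is then whether there is $I\subseteq\{1,\ldots,p\}$ with
\begin{equation}\label{ss}
|I|=q,\qquad\sum_{i\in I}\xi_{i}=\tau.
\end{equation}
Let
\begin{gather*}
G=1+\tau+\sum\xi_{i},\qquad E=9p^{2},\qquad S=2EG,\\
a_{i}=E(G+\xi_{i}),\quad b_{i}=E(G-\xi_{i}),\quad
a=E(qG+\tau),\quad b=E(qG-\tau),\\
D=2p+2pS+a+1,\qquad N=(S+4p)D,\qquad K=3p+4.
\end{gather*}
Notice that $0<b_{i}\leq a_{i}\leq S$ and $0<b\leq\sum b_{i}$. We write a vector
in $\mathbb{Z}^{K}$ as one coordinate, followed by $p$ blocks of three
coordinates indexed by $i$, followed by three more coordinates. Put
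$$u=[\,N;\ (2,\ S+a_{i},\ (S+b_{i})N);\ 1,1,1\,],$$
and let $\ell_{s}=S+s-1$ for $s\leq 3p$, $\ell_{K}=|u|$, and
\begin{gather*}
\ell_{3p+1}=S+3p+q,\qquad \ell_{3p+2}=N+D,\\
\ell_{3p+3}=N+2p+\sum(S+a_{i})+(pS+b)N+2.
\end{gather*}
These data can be computed in polynomial time and satisfy the hypotheses of
Lemma~\ref{chain}. We show that the vectors $v^{s}$ exist if and only if
(\ref{ss}) has a solution.

Suppose $I$ is a solution. Let $\chi_{i}$ be $1$ for $i\in I$ and $0$ otherwise.
Take $v^{s}=(S,1,\ldots,1,0,\ldots,0)$ for $s\leq 3p$, take $v^{K}=u$, and let
\begin{align*}
v^{3p+1}&=[\,S;\ (1+\chi_{i},\ 1,\ 1);\ 0,0,0\,],\\
v^{3p+2}&=[\,N;\ (2,\ S+\chi_{i}a_{i},\ S);\ 1,0,0\,],\\
v^{3p+3}&=[\,N;\ (2,\ S+a_{i},\ (S+\chi_{i}b_{i})N);\ 1,1,0\,].
\end{align*}
These vectors increase and have the right sums. Condition (\ref{step}) follows
from $\Phi_{1}(v^{s})\geq 2$ and $\Phi_{k}(v^{s})\geq v^{s}_{1}v^{s}_{k}$ for
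$k\geq 2$.

Conversely, suppose the $v^{s}$ exist. By (\ref{step}) we have
$v^{s+1}_{k+1}\leq\ell_{s}v^{s}_{k}$. Denote the $i$-th blocks of $v^{3p+1}$,
$v^{3p+2}$, $v^{3p+3}$ by $(\lambda_{i},\mu_{i},\nu_{i})$,
$(\lambda'_{i},\mu'_{i},\nu'_{i})$, $(\lambda''_{i},\mu''_{i},\nu''_{i})$, and let
$I=\{i:\lambda_{i}=2\}$. We have $v^{3p+1}\geq[\,S;(1,1,1);0,0,0\,]$, and the sums
of these two vectors differ by $q$. So $|I|\leq q$, and if $|I|=q$ then
$\mu_{i}=1$ for all $i$. For $i\notin I$ we have $\lambda_{i}=1$, and hence
$$\mu'_{i}\leq S+4p,\qquad \nu''_{i}\leq(S+4p)(N+D)=(S+4p+1)N.$$
Bounding the other non-zero coordinates of $v^{3p+3}$ by those of $u$, we get
$$(pS+b)N\ \leq\ \sum\nu''_{i}\ \leq\
  \Big(pS+\sum_{i\in I}b_{i}+p(4p+1)\Big)N.$$
As $b$ and the $b_{i}$ are multiples of $E>p(4p+1)$, it follows that
$\sum_{i\in I}b_{i}\geq b$. Since $G>\tau$, this forces $|I|=q$ and
$\sum_{i\in I}\xi_{i}\leq\tau$. In particular $\mu_{i}=1$, and so
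$\nu'_{i}\leq S+4p$, for all $i$. Arguing in the same way with $v^{3p+2}$ gives
$$2pS+a\ \leq\ \sum(\mu'_{i}+\nu'_{i})\ \leq\ 2pS+\sum_{i\in I}a_{i}+8p^{2}.$$
As $E>8p^{2}$ we get $\sum_{i\in I}a_{i}\geq a$, that is
$\sum_{i\in I}\xi_{i}\geq\tau$. Thus $I$ satisfies (\ref{ss}). $\Box$

\section{The central series in dimension $2n\leq 10$}

To illustrate the theory we list the types in dimension at most $10$ when the
centre is isotropic and $c\geq 3$. By (\ref{iso}), the pair $(r,c)$ is $(2,5)$ or
$(3,3)$ in dimension $8$, and is one of $(2,6)$, $(2,7)$, $(3,4)$, $(3,5)$,
$(4,3)$ in dimension $10$. No smaller dimension occurs. In each case
(\ref{count}) is an equality, so the entries $m_{ab}$ with $a,b\geq 2$ are
determined and only the first row is in question. As $m_{1c}\geq\varepsilon$, we
have $m_{1c}=r$ except possibly in the last two cases.

\underline{$(r,c)=(3,5)$}. Here $m_{24}=1$, so $m_{15}=2$ by (A3). Thus
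$m_{1j}=1$ for exactly one $j\in\{2,3,4\}$. Condition (A4), with $k=j-1$,
excludes $j=2$ and $j=3$. So $j=4$.

\underline{$(r,c)=(4,3)$}. The first row is $(0,0,4)$ or $(0,1,3)$, and both
matrices are admissible.

The types are therefore $(2,1,2,1,2)$ and $(3,2,3)$ in dimension $8$, and
\begin{gather*}
(2,1,2,2,1,2),\quad(2,1,1,2,1,1,2),\quad(3,2,2,3),\\
(3,1,2,2,2),\quad(4,2,4),\quad(4,3,3)
\end{gather*}
in dimension $10$. In particular we recover the two central series of rank $3$
that were found by direct arguments in~\cite[Section 4]{ST2}.

\end{document}
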